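\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Ot}{\widetilde{O}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{Asymptotic optimality of the selfless algorithm for cuckoo hashing with three choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Building a cuckoo hash table amounts to assigning each edge of a random hypergraph to one of its vertices, with no vertex used twice. The generalised selfless algorithm of Dietzfelbinger, Goerdt, Mitzenmacher, Montanari, Pagh and Rink does this greedily, without ever moving a key, and their experiments indicate that it works up to the load threshold. We prove this for three choices per key. In fact, at every load, including the critical window, the probability that an assignment exists and the algorithm misses it tends to zero. For more than three choices we prove the same for a variant that first discards choices.
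\end{abstract}

\section{Introduction}

Given a hypergraph with edge set $E$, an \emph{orientation} is an injective map $f$ on $E$ such that $f(e)\in e$ for every edge $e$. Throughout, $k\geq3$ is fixed, $e_1,e_2,\ldots$ are independent uniform $k$-subsets of a set of $n$ vertices, and $\G_m$ is the hypergraph with edges $e_1,\ldots,e_m$. The ratio $m/n$ is called the \emph{load}.

Orientations of $\G_m$ describe $k$-ary cuckoo hashing \cite{PR,FPSS}. Vertices are the cells of a table, edges are keys, and each key must be stored in one of the $k$ cells given by its hash values. They also describe the allocation of requests to servers when every item is stored on several of them \cite{Sanders}.

Algorithms that construct an orientation fall into two families. Those in the first family insert the keys one at a time and make room by evicting keys that are already placed. At any fixed load below the threshold for orientability, local search allocation builds the table in linear time \cite{KA}, and random walk insertion takes constant expected time per key \cite{BF}.

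Those in the second family are greedy: a key, once placed, is never moved. Their basic move is \emph{peeling}, which gives a vertex of degree one its only edge and is always safe. When no such vertex is left, a heuristic move is needed. The algorithm of Karp and Sipser \cite{KS} makes a random one, and its analyses for random graphs and random bipartite graphs \cite{AFP,BoF,BG} give matchings that are maximum up to a sublinear error. A hash table, however, has to contain every key. For $k=2$ and cells that hold several keys, this is achieved up to the threshold by the \emph{selfless algorithm} of Sanders \cite{Sanders}, as Cain, Sanders and Wormald proved \cite{CSW}. Fernholz and Ramachandran \cite{FR} reached the same threshold with a different rule.

Dietzfelbinger, Goerdt, Mitzenmacher, Montanari, Pagh and Rink \cite{DGMMPR} extended the selfless algorithm to hypergraphs. In their version every unplaced key is shared equally among its free cells, and the cell with the least total demand is served first. They ran it for $k=3,4,5$ and found that it starts to fail very close to the threshold. To our knowledge, it has not been proved to work at any load at which peeling alone fails, for any $k\geq3$.

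\paragraph{Characterisation of the load threshold.}
Let $g_k(z)=z/(k(1-e^{-z})^{k-1})$, let $\xi_k>0$ solve $\xi(e^\xi-1)/(e^\xi-1-\xi)=k$, and put $c_k^*=g_k(\xi_k)$. Suppose that $m/n\to c$. With probability tending to one, $\G_m$ is orientable if $c<c_k^*$ and is not orientable if $c>c_k^*$ \cite{DGMMPR,FP,FM}. Likewise, peeling removes every edge if $c<\min g_k$ and does not if $c>\min g_k$ \cite{Molloy}. For $k=3$ these two thresholds are $c_3^*=0.9179\ldots$ and $\min g_3=0.818\ldots$

\paragraph{Contribution.}
We prove that for $k=3$ the algorithm of \cite{DGMMPR} works at every load below $c_3^*$. We also show that it needs no margin in the load. It works as long as there is room for $n^{1/3+\varepsilon}$ further keys, and for every $m$ it is unlikely to fail when an orientation exists. For $k\geq4$ we obtain the same results after adding one rule, which discards choices until three are left. We do not settle the case of the unmodified algorithm with $k\geq4$.

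The main difficulty is that the priorities bias the edges that have lost a vertex, in a way that depends on when they lost it. These edges therefore cannot be treated as a uniform pairing. We reveal them completely, together with all vertices of degree at most two, and keep the rest hidden. We then find one combination of the resulting counters whose drift is bounded by a Riccati equation, which an explicit function of the degree sequence solves exactly. This comparison shows that the first time peeling builds up many vertices of degree one, it runs until only cycles are left.

The drift estimates follow the differential equation method \cite{Wormald}. Degrees are tracked with the device of Janson and Luczak \cite{JL}. We stop the exploration once the remaining graph is subcritical, as is done for degree-greedy independent sets in \cite{JS}.

\section{Main results}

We begin by restating the algorithm as a sequence of deletions on a deterministic hypergraph. We then give a sufficient condition for its success on $\G_m$ and deduce its optimality.

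\subsection{A sufficient condition for success}

\paragraph*{Criterion for deterministic hypergraphs.}
We view an edge $e$ as a list of \emph{slots}, each located at a vertex. Its \emph{size} $|e|$ is its number of slots. The \emph{degree} of a vertex is the number of slots located at it, and a \emph{leaf} is a vertex of degree one. Vertices of degree zero are discarded.

\begin{definition}
The \textbf{selfless algorithm} applies the first possible rule below, until no edge is left.
\begin{enumerate}[(S1)]
\item If there is a leaf, assign its edge to it and delete the edge.
\item If some edge has size greater than three, delete the last slot of the first edge of maximum size.
\item Choose uniformly a vertex $v$ of minimum priority $\pi(v):=\sum_{e\ni v}1/|e|$. If $\pi(v)>1$, report failure. Otherwise assign to $v$ a uniformly chosen edge of minimum size among those containing $v$, and delete this edge and all the slots at $v$.
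\end{enumerate}
\end{definition}

Rules (S1) and (S3) form the algorithm of \cite{DGMMPR} for cells that hold one key. Rule (S2) is our addition, and it is never used when $k=3$.

To \emph{peel} is to delete an edge that contains a leaf. Peeling as long as possible, in any order, leaves the \emph{core}, which is the largest family of edges with no leaf. In a hypergraph with edges of sizes two and three, a slot is \emph{eligible} if its edge has size three and its vertex has degree two.

\begin{definition}
The \textbf{reduction} of a $k$-uniform hypergraph applies the first possible rule below, and halts when none applies.
\begin{enumerate}[(R1)]
\item Peel an edge.
\item Apply (S2).
\item Delete a uniform slot among those at vertices with two eligible slots.
\item Delete a uniform eligible slot.
\end{enumerate}
It \textbf{succeeds} if no vertex has degree greater than two when it halts.
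\end{definition}

\begin{lemma}\label{lem:det}
Consider a $k$-uniform hypergraph with $m$ edges, none of which has two slots at the same vertex. The selfless algorithm and the reduction can be coupled so that, whenever the reduction succeeds, the algorithm finds an orientation in time $O(n+m)$.
\end{lemma}

\paragraph*{The surplus of the core.}
The \emph{surplus} $\sigma$ of a hypergraph is its number of vertices of positive degree minus its number of edges. In an orientable hypergraph, every family of edges has non-negative surplus. Our first theorem says that a small positive surplus of the core is enough for the algorithm.

Limits are taken as $n\to\infty$ along an arbitrary sequence $m=m(n)\leq n$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one.

\begin{theorem}\label{thm:surplus}
Fix $0<\varepsilon<1/10$. The probability that the core of $\G_m$ has surplus at least $n^{1/3+\varepsilon}$ and the reduction of $\G_m$ does not succeed tends to zero.
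\end{theorem}

\subsection{Asymptotic optimality}

Let $F_m$ be the event that the selfless algorithm fails on $\G_m$.

\begin{theorem}\label{thm:opt}
For every $k\geq3$ and $\varepsilon>0$,
\begin{enumerate}[(a)]
\item $\P\big(F_m \text{ holds and } \G_{m+\lceil n^{1/3+\varepsilon}\rceil}\text{ is orientable}\big)\to0$;
\item $\P\big(F_m \text{ holds and } \G_m\text{ is orientable}\big)\to0$.
\end{enumerate}
\end{theorem}

Our proof bounds the probability that the reduction fails, so the time bound of Lemma \ref{lem:det} applies as well. Together with the value of the load threshold, this confirms the experiments of \cite{DGMMPR} for three choices.

\begin{corollary}
If $k=3$ and $m/n\to c<c_3^*$, then the generalised selfless algorithm of \cite{DGMMPR} orients $\G_m$ in linear time w.h.p.
\end{corollary}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:det} on deterministic hypergraphs}

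Peeling does not change the sizes of the other edges, and its outcome does not depend on the order. It is therefore enough to compare the two procedures on a hypergraph with no leaf and with edges of sizes two and three. There, a vertex has priority $2/3$ if it has two eligible slots, $5/6$ if it has one, and at least $1$ otherwise. If an eligible slot exists, (S3) thus deletes a slot distributed as in (R3) or (R4), and then peels the edge at the resulting leaf. This gives the coupling.

If the reduction succeeds, then all degrees and all sizes equal two when it halts, so what remains is a union of disjoint cycles. All priorities equal $1$. Rule (S3) assigns one edge of a cycle, and (S1) then assigns the others in turn.

For the running time, we keep lists of the leaves and of the vertices of degree two with zero, one and two eligible slots. Deleting a slot updates these lists in constant time. Rule (S2) needs $k-3$ scans of the edges in total. \qed

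\subsection{Cores and degree sequences}

From now on the slots are located at \emph{independent} uniform vertices, so an edge may contain a vertex twice. The reduction is still well defined. Our events concern at most $n$ edges, and these have no repeated vertex with probability bounded away from zero. By Lemma \ref{lem:det}, it is enough to prove both theorems for the reduction in this model.

We fix $\varepsilon$ as in Theorem \ref{thm:surplus}. The notation $\Ot(\cdot)$ hides a fixed power of $\log n$. For $j=k,\ldots,3$, let $\C_j$ be the first hypergraph in the reduction that has no leaf and whose edges all have size $j$. It may be empty. In particular $\C_k$ is the core of $\G_m$.

\begin{lemma}\label{lem:small}
There is $c_0>0$ such that w.h.p. every $\C_j$ is empty or has at least $c_0n$ vertices.
\end{lemma}

\begin{proof}
Suppose that $\C_j$ has $u\geq1$ vertices. Then for some $1\leq f\leq u$ there are $f$ edges of $\G_m$ with at least $\max(2u,3f)\geq\frac65(u+f)$ slots at these vertices. The probability that such vertices and edges exist is at most
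\[
\binom nu\binom nf2^{kf}\Big(\frac un\Big)^{6(u+f)/5}\leq\Big(e^32^k(u/n)^{1/5}\Big)^u .
\]
For small $c_0$, the sum over $f\leq u\leq c_0n$ tends to zero.
\end{proof}

Give each vertex as many \emph{half-edges} as its degree. Conditionally on the degrees, $\G_m$ is a uniform matching of slots with half-edges. Until $\C_3$ is reached, we reveal a pair of this matching only when it is deleted. Each deleted half-edge, other than that of the leaf being peeled, is then uniform among the remaining ones, and the remaining matching stays uniform.

Call a vertex \emph{heavy} if its degree is at least three. Let $T$ be the number of heavy vertices, $H$ the number of their half-edges, and $N_d$ the number of vertices of degree $d$. We will see in Section \ref{sec:hydro} that after $\C_3$ each deleted heavy half-edge is still uniform among the heavy ones, given the past. Put
\[
P_d(z)=\P(\mathrm{Poisson}(z)\geq d),\qquad \varphi(z)=\frac z{e^z-1},\qquad q(z)=\frac{z^2/2}{e^z-1-z}.
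\]
At every moment we define $z$ by
\[
H=nzP_2(z),
\]
and we write $\varphi$ and $q$ for $\varphi(z)$ and $q(z)$. In the course of the reduction $H$ and $z$ never increase, and $q$ never decreases. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:deg}
There is a constant $\nu\geq2$ such that w.h.p. the following holds. All degrees are at most $\log n$. Whenever $H\geq n^{\varepsilon/2}$, we have $z\leq k+1$, $H=\Theta(nz^3)$ and
\[
T=nP_3(z)+\Ot(\sqrt H),\qquad 3N_3=qH+\Ot(\sqrt H),\qquad \sum_{d\geq3}d(d-1)N_d\leq\nu H .
\]
Moreover, for fixed $c>0$, at all times up to $\C_3$ at which $T+N_2\geq cn$ we have $H=\Theta(n)$ and $N_2=nz^2e^{-z}/2+\Ot(\sqrt n)$.
\end{lemma}

In the last situation it follows that
\begin{equation}\label{eq:N2}
\frac{2N_2}{H+2N_2}=\varphi+\Ot(n^{-1/2}),\qquad \frac{H+2N_2}{T+N_2}=z+2q+o(1).
\end{equation}

\begin{lemma}\label{lem:fun}
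The functions $\varphi$ and $q$ are decreasing and at most $1$, and $z+2q$ is increasing. For $z>0$,
\begin{gather}
\varphi\geq1-\frac z2,\qquad \frac1\varphi\geq1+\frac z2,\qquad q\geq\Big(1+\frac z6\Big)\varphi,\qquad 3-\frac{6P_3}{zP_2}\leq1+\frac z5,\label{eq:ineq}\\
H\frac{d\varphi}{dH}=-\frac{(1-\varphi)(2q-\varphi)}{1+2q}.\label{eq:ric}
\end{gather}
For integers $j\geq3$, we have $j\varphi(j-1)\leq0.94$ and $2q(j-1)\leq0.92$.
\end{lemma}

We can now dispose of the edges of size greater than three.

\begin{lemma}\label{lem:trim}
W.h.p., if $\sigma(\C_k)\geq n^{1/3+\varepsilon}$, then $\C_3$ is empty or $\sigma(\C_3)\geq\frac12n^{1/3+\varepsilon}$.
\end{lemma}

\begin{proof}
Fix $3\leq j<k$ and consider the moves between $\C_{j+1}$ and $\C_j$. While $z\geq j-1$, there are $\Theta(n)$ heavy vertices. By \eqref{eq:N2}, a peeling then changes the number of leaves by at most $-1+j\varphi(j-1)+o(1)\leq-0.05$ in expectation. Rule (R2) is used only when there is no leaf, and creates at most one. By Azuma's inequality, w.h.p. there are never more than $\log^3n$ leaves during this period.

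Rule (R2) preserves the surplus. A peeling lowers it by at most $k$, and does so only if one of the uniformly chosen half-edges belongs to a leaf when it is deleted. While there are at most $\log^3n$ leaves, this has probability $O(\log^3n/n)$. By Markov's inequality, w.h.p. the total loss in this period is at most $\log^4n$.

Hence, if $z\geq j-1$ at $\C_j$, then $\sigma(\C_j)\geq\sigma(\C_{j+1})-\log^4n$. Otherwise, by Lemmas \ref{lem:small} and \ref{lem:fun} and \eqref{eq:N2}, either $\C_j$ is empty, or it has at least $c_0n$ vertices and mean degree at most $j-0.07$. In the latter case $\sigma(\C_j)\geq0.07c_0n/k$. The lemma follows by induction on $j$.
\end{proof}

\subsection{Hydrodynamic estimates}\label{sec:hydro}

Here we study the reduction from $\C_3$ onwards, assuming that $\C_3$ is not empty.

\medskip\noindent
\emph{(i) Stochastic description:} the slots of the edges of size three will be called \emph{stubs}. Given its degrees, $\C_3$ is a uniform partition of the half-edges into triples. Without changing this law, we may replace the heavy half-edges by $H$ placeholders, called \emph{ports}, which are matched to the heavy half-edges by an independent uniform bijection.

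We keep two objects hidden: this bijection, and the partition of the stubs into triples. Everything else is known. That is, we know the degrees, we know which ports and which non-heavy half-edges are stubs, and we know how the others are paired into edges of size two. In particular, (R3) and (R4) depend only on known data. We will query the hidden objects only at elements that are then removed from them. Hence, given the past, they remain independent and uniform.

We peel edges of size two as soon as possible. Between steps, then, these edges and the vertices of degree two form disjoint cycles and \emph{chains}, and each end of a chain is a stub or a port. A port that is itself a stub counts as a chain from that stub to that port. A vertex of degree two that carries two stubs counts as a chain between them. A stub is \emph{loose} if its vertex is a leaf, \emph{anchored} if its chain leads to a port, and \emph{paired} if its chain leads to another stub. Let
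\[
M=\#\{\text{stubs}\},\quad L=\#\{\text{loose stubs}\},\quad B=\#\{\text{anchored stubs}\},\quad S=M-L .
\]
There are $B$ chains from a stub to a port, $(S-B)/2$ between two stubs, and $(H-B)/2$ between two ports.

When we \emph{delete} a stub, we also peel the edges of size two in its chain. The effect is as follows.
\begin{itemize}
\item A loose stub just disappears.
\item If the stub is paired, its partner becomes loose, so $S$ drops by two.
\item If the stub is anchored, its port is deleted too, so $S$, $B$ and $H$ drop by one. We reveal the half-edge of this port, which is uniform among the heavy ones. With probability $\hat q:=3N_3/H$ its vertex had degree three. In that case we reveal the two other ports of the vertex, which form a uniform pair, and join their chains. Then $T$ drops by one and $H$ by two more. The value of $B$ drops by two more if both chains led to stubs, and does not change further otherwise.
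\end{itemize}
To \emph{merge} two stubs that are not loose is to turn them into an edge of size two, which joins their chains. Then $S$ drops by two. The value of $B$ drops by two if both stubs were anchored, and is unchanged otherwise.

The reduction now consists of two kinds of \emph{steps}. If $L>0$, a \emph{peeling step} takes a loose stub, reveals its triple and deletes the three stubs. If $L=0$, a \emph{heuristic step} deletes the stub chosen by (R3) or (R4), reveals its triple and merges the other two stubs. With probability $O(1/M)$ one of these two has just become loose, and then both are deleted instead. Every step lowers $M$ by three and changes the other counters by $O(1)$. Subscripts will denote the number of steps since $\C_3$.

A chain between two stubs has one more vertex of degree two than it has edges of size two. A chain between two ports has one fewer, and in the other chains and the cycles these numbers are equal. Therefore $\sigma=T+L-M/3+(S-B)/2-(H-B)/2$, that is,
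\begin{equation}\label{eq:surplus}
6\sigma=S+4L-W,\qquad\text{where } W:=3H-6T\geq H .
\end{equation}
The right-hand side changes by $-4$ when a loose stub is deleted, by $+2$ when any other stub is deleted, and by $-2$ in a merge. So a heuristic step preserves $\sigma$. A peeling step preserves it too, except with probability $O(L/M)$, when it lowers it by at most two.

\medskip\noindent
\emph{(ii) Drifts:} define
\[
p=\frac BH,\qquad r=\frac BS,\qquad \Lambda=\log\frac MS,\qquad x=2qp-1,\qquad y=\frac HB-\frac HS,\qquad V=y-\varphi .
\]
Let $\theta$ be the probability that the stub chosen in a heuristic step is anchored. The only information we need about the distribution of this stub is
\begin{equation}\label{eq:theta}
\theta\leq r .
\end{equation}
Indeed, (R3) always chooses a paired stub. Under (R4), all the $S-B$ paired stubs and at most $B$ anchored stubs are eligible.

Set $(a,b,\chi)=(2B/M,\,2(S-B)/M,\,0)$ in a peeling step, and $(a,b,\chi)=(\theta,1-\theta,1)$ in a heuristic step. In both cases $a\leq2B/M$ and, by \eqref{eq:theta},
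\begin{equation}\label{eq:ab}
bB\geq a(S-B).
\end{equation}
Write $\D[X]$ for the expected change of $X$ in one step, given the past. By (i), up to errors $O(1/M)$,
\begin{equation}\label{eq:drift}
\D[H]=-a(1+2\hat q),\qquad \D[B]=-a(1+2\hat qp^2)-2\chi r^2,\qquad \D[S]=-a-2b-2\chi .
\end{equation}
Since $L=M-S$, with the same error,
\begin{equation}\label{eq:driftL}
\D[L]=\begin{cases}(4-2r)S/M-3&\text{in a peeling step,}\\ 1-\theta&\text{in a heuristic step.}\end{cases}
\end{equation}

For a smooth function $X$ of $(H,B,S,M)$, define its \emph{main drift} $\dd[X]$ by applying the chain rule to $\D[M]=-3$ and the right-hand sides of \eqref{eq:drift}, with $q$ in place of $\hat q$. In a peeling step this gives
\begin{equation}\label{eq:ode}
\begin{aligned}
\tfrac M2\,\dd[\log H]&=-p(1+2q),&\qquad \tfrac M2\,\dd[p]&=p(1-p)x,\\
\tfrac M2\,\dd[r]&=r(1-r-2qp^2),& \tfrac M2\,\dd[\Lambda]&=\tfrac12-r .
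\end{aligned}
\end{equation}
The next inequality holds in both kinds of steps, and is the centre of the argument.

\begin{lemma}\label{lem:V}
If $B>0$ and $0\leq V\leq1$, then $\dd[V]\leq0$.
\end{lemma}

\begin{proof}
The terms with $\chi$ contribute $2\chi H(r^2/B^2-1/S^2)=0$ to $\dd[y]$. By \eqref{eq:ab}, $a+2b\geq a(2S-B)/B$. Hence
\begin{align*}
\dd[y]&=-\frac{a(1+2q)y}H+H\Big(\frac a{B^2}+\frac{2aq}{H^2}-\frac{a+2b}{S^2}\Big)\\
&\leq\frac aH\big(y^2-(1+2q)y+2q\big)=\frac aH(1-y)(2q-y).
\end{align*}
By \eqref{eq:ric}, $\dd[\varphi]=\frac aH(1-\varphi)(2q-\varphi)$. Subtracting,
\[
\dd[V]\leq\frac aH\,V\,(V+2\varphi-1-2q),
\]
and the claim follows from $\varphi\leq q$.
\end{proof}

\noindent
\emph{(iii) Concentration:} call a time \emph{regular} if $H\geq n^{\varepsilon/2}$ and $B\geq H/4$.

\begin{lemma}\label{lem:conc}
W.h.p. the following holds for all times $s<t$. First,
\begin{equation}\label{eq:concL}
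\Big|L_t-L_s-\sum_{i=s}^{t-1}\D[L]_i\Big|\leq\sqrt{t-s}\,\log n .
\end{equation}
Second, if the times $s,\ldots,t-1$ are regular, then for $X\in\{V,\log H,p,r,\Lambda\}$,
\begin{equation}\label{eq:conc}
X_t-X_s=\sum_{i=s}^{t-1}\dd[X]_i+\Ot(H_t^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is Azuma's inequality with a union bound.

At a regular time, each counter $Z\in\{H,B,S,M\}$ is at least $H/4$. It changes by $O(1)$, and it changes at all only with probability $O(Z/M)$. So the change of $\log Z$ is $O(1/H)$ and has second moment $O(1/(HM))$. Near regular states, each $X$ is a function of the four logarithms with bounded first and second derivatives (for $\varphi$, see \eqref{eq:ric}). Hence the change of $X$ obeys the same two bounds. By Taylor's formula and Lemma \ref{lem:deg},
\[
\D[X]-\dd[X]=O\Big(\frac1{HM}+\frac{|\hat q-q|}M\Big)=\Ot\Big(\frac1{M\sqrt H}\Big).
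\]
Since $H$ never increases and $\sum_i1/M_i=O(\log n)$, these errors add up to $\Ot(H_t^{-1/2})$.

Now fix an integer $h$. Consider the martingale that sums $X_{i+1}-X_i-\D[X]_i$ over the regular times $i$ with $H_i\geq h$. Its increments are $O(1/h)$ and its total conditional variance is $O(\log n/h)$. By Freedman's inequality \cite{Freedman}, its absolute value stays below $h^{-1/2}\log^2n$ with probability $1-n^{-\omega(1)}$. We take a union bound over $h\leq kn$ and use $h=H_{t-1}$.
\end{proof}

We will use \eqref{eq:conc} through the following \emph{barrier argument}. Suppose that on a time interval the increments of a process, and its accumulated errors on all subintervals, are $O(\varrho)$. Suppose also that its main drift is non-positive whenever the process is positive. Then it never exceeds the positive part of its initial value by more than $O(\varrho)$. To see this, sum from the last time at which it was non-positive, or from the start if there is none.

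\subsection{Proof of Theorem \ref{thm:surplus}}

We work on the events of Lemmas \ref{lem:small}, \ref{lem:deg} and \ref{lem:conc}. By Lemma \ref{lem:trim} we may assume that $\C_3$ is not empty and has surplus $\sigma_0\geq\frac12n^{1/3+\varepsilon}$. At time zero, $L=0$, $B=H=\Theta(n)$ and $S=H+2N_2$. Thus $S_0\leq C_0H_0$ for a constant $C_0\geq4$, and $V_0=\Ot(n^{-1/2})$ by \eqref{eq:N2}.

The proof has five parts. In (i) we follow the process until it has many leaves, and in (ii) we show that $x$ is then positive. In (iii) and (iv) we show that the leaves do not run out before the hypergraph is subcritical. In (v) we finish from there.

\medskip\noindent
\emph{(i) The period with few leaves:} put $\ell=\sigma_0/\log^2n$, and let $\tau$ be the first time at which $L\geq\ell$ or the reduction halts. Given $\C_3$, the expected loss of surplus up to $\tau$ is $O(\ell\sum_i1/M_i)=o(\sigma_0)$. So w.h.p. $\sigma\geq\sigma_0/2$ up to $\tau$, which we assume from now on. When the reduction halts, all priorities are at least $1$. Their sum is the number of edges, so $\sigma\leq0$ at that moment. It follows that $L_\tau\geq\ell$. By \eqref{eq:surplus},
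\begin{equation}\label{eq:SW}
2\sigma_0\leq S-W\leq6\sigma_0\qquad\text{up to time }\tau .
\end{equation}

We claim that $S\leq2C_0H$ up to $\tau$. Suppose that $S>C_0H$ for the first time at $s\leq\tau$. Then $S_s=C_0H_s+O(1)$ and $S_s\geq2\ell\log^2n$. In the next $\lceil10\ell\rceil$ steps, $S$ and $H$ change only by factors $1+o(1)$. In those steps that precede $\tau$, we have $r\leq1/4+o(1)$ and $S/M=1-o(1)$, so $\D[L]\geq1/2-o(1)$ by \eqref{eq:theta} and \eqref{eq:driftL}. By \eqref{eq:concL}, $\tau$ occurs within these steps, which proves the claim. In particular, $H\geq\sigma_0/C_0$ up to $\tau$.

As long as $V\leq1$, we have $H/B=V+\varphi+H/S\leq3$, because $S\geq W\geq H$. These times are therefore regular. Lemma \ref{lem:V} and the barrier argument show that $V$ does not reach $1$, and that
\begin{equation}\label{eq:V}
y\leq\varphi+\Ot(H^{-1/2})\qquad\text{up to time }\tau .
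\end{equation}

\medskip\noindent
\emph{(ii) The state when the leaves accumulate:} let $\eta=(\log^2n)/\ell$. There is a time $t_0<\tau$ at which
\[
L\geq\ell/2\qquad\text{and}\qquad r\leq1/2+\eta .
\]
Otherwise, \eqref{eq:driftL} would give $\D[L]\leq-\eta$ throughout the last climb of $L$ from $\ell/2$ to $\ell$. By \eqref{eq:concL}, this climb could then gain at most $\max_{i\geq0}(\sqrt i\log n-\eta i)\leq\ell/4$, which is impossible.

In the rest of this part, all quantities are taken at time $t_0$. Put $\delta=\sigma_0/H\leq C_0$. Let $\varrho=\eta+\Ot(H^{-1/2})=o(1)$ bound $\eta$, the error in \eqref{eq:V} and the error in the estimate of $T/H$ from Lemma \ref{lem:deg}. Since
\[
y=\frac{1-r}p=\frac HS\cdot\frac{1-r}r ,
\]
inequality \eqref{eq:V} gives
\begin{equation}\label{eq:crit}
2p\varphi\geq1-O(\varrho)\qquad\text{and}\qquad \frac SH\geq\frac1\varphi-O(\varrho)\geq1+\frac z2-O(\varrho).
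\end{equation}
By \eqref{eq:ineq}, $W/H\leq1+z/5+O(\varrho)$. So \eqref{eq:SW} gives $3z/10\leq6\delta+O(\varrho)$.

We deduce that $z=O(\delta)$. If $z\leq(\sigma_0/n)^{1/4}$, this follows from $zH=\Theta(nz^4)$. Otherwise $z\geq n^{-1/6}$ and $H=\Omega(\sqrt n)$, so $\varrho=\Ot(n^{-1/4})=o(z)$ and the previous inequality applies. In both cases $nz^4=O(\sigma_0)$. Hence $H=O(n^{1/4}\sigma_0^{3/4})$ and
\begin{equation}\label{eq:scale}
\delta^3H=\sigma_0^3/H^2=\Omega(\sigma_0^{3/2}n^{-1/2})=\Omega(n^{3\varepsilon/2}).
\end{equation}
In particular $\delta\sqrt H=\Omega(n^{3\varepsilon/4})$. Therefore $\eta=(\log^4n)/(\delta H)=o(H^{-1/2})$ and $\varrho=o(\delta)$.

We now bound $x$ from below in two ways. By \eqref{eq:crit} and \eqref{eq:ineq},
\[
x\geq z/6-O(\varrho).
\]
By \eqref{eq:V} and \eqref{eq:SW}, $1/p=y+H/S\leq1+\varrho+1/(1+2\delta)$. Since $1-q\leq z/2$, this gives
\[
x\geq2p-1-z\geq\frac\delta{1+\delta}-z-O(\varrho).
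\]
Adding six times the first bound to the second shows that $x=\Omega(\delta)$. In particular $x\geq1/n$. Together with \eqref{eq:scale}, we obtain a constant $C_1$ such that
\begin{equation}\label{eq:start}
z\leq C_1x\qquad\text{and}\qquad x^{3+\varepsilon/2}H\geq n^\varepsilon/C_1 .
\end{equation}
Finally, $M=O(H)$, so $\Lambda\geq L/M=\Omega(\delta/\log^2n)$.

\medskip\noindent
\emph{(iii) One stage of peeling:} call a time \emph{expanding} if
\[
x\sqrt H\geq n^{\varepsilon/3},\qquad r\leq\tfrac12+H^{-1/2},\qquad \Lambda\sqrt H\geq n^{\varepsilon/4}.
\]
By (ii), $t_0$ is expanding. Fix a constant $0<\gamma<1/2$ and an expanding time $s$. Define the clock $u_t=\sum_{i=s}^{t-1}2/M_i$, and let $s'$ be the first time with $u_{s'}\geq\gamma$. We call $[s,s']$ a \emph{stage}. We claim that it consists of peeling steps at regular times, that $x_t\geq(1-o(1))x_s$ throughout, and that
\begin{equation}\label{eq:stage}
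H_{s'}\geq e^{-4\gamma}H_s,\qquad r_{s'}\leq\tfrac12,\qquad \Lambda_{s'}\geq\Lambda_s+\gamma^2x_s/20 .
\end{equation}

We argue by induction on $t\leq s'$, assuming that the times in $[s,t)$ are regular, with $L>0$ and $x\geq x_s/2$. This holds at time $s$, because $0<x_s\leq1$ gives $H_s\geq n^{2\varepsilon/3}$ and $p_s>1/2$. By \eqref{eq:ode} and \eqref{eq:conc}, $H_t\geq e^{-4\gamma}H_s$. So all errors are $O(\varrho)$, where now $\varrho=\Ot(H_s^{-1/2})$, which is $o(x_s)$ and $o(\Lambda_s)$.

The main drift of $p$ is non-negative, so $p_t\geq p_s-O(\varrho)$. As $q$ never decreases, $x_t\geq x_s-O(\varrho)$. In particular $p_t>1/2$, and $t$ is regular.

Next, $2qp^2=(1+x)p\geq(1+x)^2/2\geq1/2+x$, and hence $\frac M2\dd[r]\leq r(1/2-r-x)$. This is at most $-x_s/8$ whenever $r\geq1/2-x_s/8$. The barrier argument, applied to $r-1/2+x_su/8$, gives
\[
r_t\leq\tfrac12-x_su_t/8+O(\varrho).
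\]
Inserting this bound, at all times up to $t$, into the last equation of \eqref{eq:ode}, we get
\[
\Lambda_t\geq\Lambda_s+x_su_t^2/16-O(\varrho)>0 .
\]
So $L_t>0$. This completes the induction, and the case $t=s'$ gives \eqref{eq:stage}. Note that, by \eqref{eq:stage}, the time $s'$ is expanding as soon as $x_{s'}\sqrt{H_{s'}}\geq n^{\varepsilon/3}$.

\medskip\noindent
\emph{(iv) Further stages:} suppose that a stage starts at an expanding time $s$ at which \eqref{eq:start} holds and $x_s\leq\gamma$. Then $q=1-O(\gamma)$ and $p=1/2+O(\gamma)$ throughout the stage. Here and in the next display the implied constants do not depend on $\gamma$, and $n$ is large. By \eqref{eq:ode},
\[
x_{s'}\geq x_s+2q_s(p_{s'}-p_s)\geq x_s\big(1+\tfrac\gamma2-O(\gamma^2)\big),\qquad \log\frac{H_{s'}}{H_s}\geq-\tfrac{3\gamma}2-O(\gamma^2).
\]
We fix $\gamma$ so small that these bounds imply that $x$ grows by a factor at least $1+\gamma/4$ and that $x^{3+\varepsilon/2}H$ does not decrease. Then \eqref{eq:start} holds at $s'$. Since $x^2H\geq x^{3+\varepsilon/2}H$, the time $s'$ is expanding.

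Starting at $t_0$ and repeating this as often as needed, we reach an expanding time with $x>\gamma$ and $H\geq n^\varepsilon/C_1$. We then run $K$ more stages, where $K$ is a constant. By (iii), $x\geq\gamma/2$ and $H=\Omega(n^\varepsilon)$ throughout them, each of them starts at an expanding time, and $\Lambda$ grows by at least $K\gamma^3/40$.

Let $\beta=1/(8e^2\nu)$. In these stages $\frac M2\dd[p]$ is non-negative, and it is at least $\beta\gamma/8$ while $p\leq1-\beta/2$. For large $K$ we therefore reach a time at which
\begin{equation}\label{eq:sub}
H\geq n^{\varepsilon/2},\qquad 1-p\leq\beta,\qquad S\leq\beta^2M,\qquad \sum_{d\geq3}d(d-1)N_d\leq\nu H,
\end{equation}
and all degrees are at most $\log n$.

\medskip\noindent
\emph{(v) Subcriticality:} we have shown that, outside an event of probability $o(1)$, such a time exists. The first one is a stopping time. We now condition only on the past up to that time, so the two hidden objects are independent and uniform.

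Form the multigraph whose \emph{nodes} are the heavy vertices and the edges of size three, and whose links are the chains. It arises from the vertex--edge incidence graph by removing the leaves, suppressing the vertices of degree two and the edges of size two, and discarding the cycles made of these alone. We show by the usual path count (see \cite[Chapter 5]{JLR}) that w.h.p. none of its components has two cycles.

A component with two cycles contains, for some $j\geq1$, distinct nodes $v_1,\ldots,v_j$ and distinct directed chains $\kappa_0,\ldots,\kappa_j$ with the following properties. The head of $\kappa_{i-1}$ and the tail of $\kappa_i$ lie at $v_i$. The tail of $\kappa_0$ and the head of $\kappa_j$ lie in $\{v_1,\ldots,v_j\}$.

Fix the chains. Think of the ports as placed uniformly in the $H$ heavy half-edges, and of the stubs as placed uniformly in $M$ positions grouped in threes. Two ports can be placed at a common node in at most $\nu H$ ways, and two stubs in $2M\leq\nu M$ ways. Each of the two outer ends then has at most $j\log n$ possible places. A given placement of $i$ ports and $i'$ stubs has probability at most $(e/H)^i(e/M)^{i'}$.

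Give weight $H^{-1/2}$ to an end of a chain that is a port and $M^{-1/2}$ to one that is a stub, and let $w(\kappa)$ be the product of the weights of the two ends of $\kappa$. Since $M\geq B\geq H/2$, the chosen chains form the above configuration with probability at most
\[
\frac{2e^2(j\log n)^2}H\,(e^2\nu)^j\prod_{i=0}^jw(\kappa_i).
\]
By \eqref{eq:sub} and $B\leq\min(H,S)$, the total weight of all directed chains is
\[
\frac{H-B}H+\frac{2B}{\sqrt{HM}}+\frac{S-B}M\leq\beta+2\beta+\beta^2\leq4\beta=\frac1{2e^2\nu}.
\]
Summing over the chains and over $j$, a component with two cycles exists with probability $O(\log^2n/H)=o(1)$.

If there is no such component, then the incidence graph has none either, so each of its subgraphs of minimum degree at least two is a union of disjoint cycles. This applies to the incidence graph of the core of the current hypergraph. The reduction peels down to this core, where all degrees and all sizes equal two, and so it succeeds. \qed

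\subsection{Proof of Theorem \ref{thm:opt}}

\emph{(i) Proof of (a):} we may assume that $\varepsilon<1/10$ and $m+\lceil n^{1/3+\varepsilon}\rceil\leq n$. The reduction succeeds if the core of $\G_m$ is empty. By Lemma \ref{lem:small}, and Theorem \ref{thm:surplus} with $\varepsilon/2$, it remains to consider a core with at least $c_0n$ vertices and surplus less than $n^{1/3+\varepsilon/2}$. Each further edge has all its slots at vertices of this core with probability at least $c_0^k$, independently of the others. W.h.p. more than $n^{1/3+\varepsilon/2}$ of the next $\lceil n^{1/3+\varepsilon}\rceil$ edges do so. This produces a family of edges of negative surplus, so the larger hypergraph is not orientable.

\medskip\noindent
\emph{(ii) Proof of (b):} passing to a subsequence, we may assume that $m/n\to c$. If $c>c_k^*$, then w.h.p. $\G_m$ is not orientable. If $c<c_k^*$, then w.h.p. $\G_{m+\lceil n^{2/5}\rceil}$ is orientable, and (a) applies. So let $c=c_k^*$. We show that the surplus of the core is unlikely to be small and non-negative.

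The critical points of $g_k$ satisfy $(k-1)\varphi(z)=1$. On the other hand $\xi_k+2q(\xi_k)=k$, so Lemma \ref{lem:fun} gives $\xi_k>k-1$ and $(k-1)\varphi(\xi_k)<1$. Hence we can fix $c'$ with $\min g_k<c'<c_k^*$. Let $A$ be the vertex set of the core of the first $\lfloor c'n\rfloor$ edges. W.h.p. this core is not empty \cite{Molloy}, so $|A|\geq c_0n$ by Lemma \ref{lem:small}.

Let $I$ be the set of all vertices, isolated ones included, that are not connected to $A$ in $\G_m$. Call one of the last $m-\lfloor c'n\rfloor$ edges \emph{neutral} if its slots lie all in $A$ or all in $I$. W.h.p. $\G_m$ has $\Omega(n)$ isolated vertices, and $\Omega(n)$ of the last edges lie inside $A$. So both $|I|$ and the number of neutral edges are $\Omega(n)$.

Condition on the indices of the neutral edges and on the values of all the other edges. These data determine $I$, because edges inside $A$ or inside $I$ do not affect which vertices are connected to $A$. The neutral edges are then independent and uniform on $A^k\cup I^k$. Therefore the number $N$ of those inside $A$ is binomial with variance $\Omega(n)$.

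Let $\C'$ be the core of the restriction of $\G_m$ to the complement of $I$. No vertex of $A$ ever becomes a leaf, so the neutral edges inside $A$ belong to $\C'$ and have no effect on which other edges are peeled. Thus $\sigma(\C')+N$ is determined by the conditioning, and
\[
\P\big(0\leq\sigma(\C')\leq n^{2/5}\big)\leq O(n^{2/5-1/2})+o(1)=o(1).
\]
The core of $\G_m$ is the disjoint union of $\C'$ and a family of edges inside $I$. If $\G_m$ is orientable, both parts have non-negative surplus. So, outside an event of probability $o(1)$, an orientable $\G_m$ has a core of surplus greater than $n^{2/5}$. Theorem \ref{thm:surplus} with $\varepsilon=1/15$ completes the proof. \qed

\section{Possible extensions}

The random choice in rules (R3) and (R4) enters the proof only through \eqref{eq:theta}. The same results therefore hold if one simply deletes a uniform eligible slot.

Two cases of the algorithm of \cite{DGMMPR} remain open: $k\geq4$ without rule (S2), and $k\geq3$ with cells that hold several keys. In both, the algorithm may select heavy vertices according to the sizes of their edges. The half-edges of these vertices then stop being exchangeable, and our proof of Lemma \ref{lem:deg} no longer applies.

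We expect, but have not proved, that the exponent $1/3$ is optimal for this algorithm. When the surplus is of order $n^{1/3}$, the quantity $\delta^3H$ in \eqref{eq:scale} should be of order one. The graph formed by the edges of size two should then enter its critical window, where it can acquire a component with more edges than vertices.

\appendix

\section{Appendix: Occupancy model and Poisson estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:fun}]
The functions $1/\varphi$ and $1/q$ are power series with positive coefficients and constant term $1$, and the first begins with $1+z/2$. Also $\varphi+z/2=(z/2)\coth(z/2)\geq1$.

The mean of a Poisson variable of parameter $z$ conditioned to be at least two is increasing in $z$, and equals
\[
\frac{z(e^z-1)}{e^z-1-z}=z+2q=\frac{2q}\varphi .
\]
It is at least $2+z/3$, because $d-2\geq d/3$ for $d\geq3$ gives $\sum_{d\geq3}(d-2)z^d/d!\geq\frac z3\sum_{d\geq2}z^d/d!$. This proves the third inequality in \eqref{eq:ineq}. For the fourth, we have $10(d-3)\leq d(d-1)$ for all integers $d$, so
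\[
zP_2-3P_3=e^{-z}\sum_{d\geq4}(d-3)\frac{z^d}{d!}\leq\frac z{10}\,zP_2 .
\]

Differentiation gives $\frac zH\frac{dH}{dz}=1+2q$ and $z\varphi'=\varphi(1-\varphi-z)$. Since $z\varphi=2q(1-\varphi)$, the latter equals $(1-\varphi)(\varphi-2q)$, which proves \eqref{eq:ric}.

Finally, $2q(2)=4/(e^2-3)<0.92$ and $3\varphi(2)=6/(e^2-1)<0.94$. The function $(z+1)\varphi(z)$ is decreasing for $z\geq2$, since its logarithmic derivative is at most $1/(z+1)+1/z-1<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:deg}]
We use the coupling of \cite{JL}. Let $d_0=2$ up to $\C_3$ and $d_0=3$ afterwards, and call a half-edge a \emph{candidate} if its vertex has degree at least $d_0$. The set of candidates only shrinks, and every deleted candidate is uniform among the current ones, given the past. We may therefore rank the $km$ half-edges uniformly at the start, without revealing the ranks, and always delete the candidate of highest rank.

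Listed by rank, the vertices of the half-edges are independent and uniform. Let $d^{(i)}_v$ be the number of occurrences of $v$ among the first $i$ of them. Suppose that the last deleted candidate had rank $i+1$ (initially, $i=km$). A vertex of current degree at least $d_0$ has lost exactly its half-edges of rank above $i$, so its degree is $d_v^{(i)}$. Any other vertex had lost only half-edges of rank above $i$ when its degree was first below $d_0$, so $d_v^{(i)}<d_0$. Thus the degrees that are at least $d_0$ agree with those of $d^{(i)}$.

Fix $i$ and put $\zeta=i/n\leq k$. The vector $d^{(i)}$ is distributed as $n$ independent Poisson variables of mean $\zeta$, conditioned on an event of probability $\Omega(n^{-1/2})$. These variables are all at most $\log n$ with probability $1-n^{-\omega(1)}$. We truncate them at $\log n$ and apply Bernstein's inequality. With probability $1-n^{-\omega(1)}$, each of $T$, $H$, $N_3$ and $\sum_{d\geq3}d(d-1)N_d$, computed from $d^{(i)}$, is within $\Ot(1+\sqrt{n\zeta^3})$ of its Poisson mean, and $N_2$ is within $\Ot(\sqrt n)$ of its Poisson mean. We take a union bound over $i$.

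The first four means are $\Theta(n\zeta^3)$, and that of $H$ is $n\zeta P_2(\zeta)$. So if $H\geq n^{\varepsilon/2}$, then $H=\Theta(n\zeta^3)$. Since $\frac zH\frac{dH}{dz}\geq1$, we also get $z=\zeta(1+\Ot(H^{-1/2}))$. Replacing $\zeta$ by $z$ in the means gives the stated estimates. Finally, up to $\C_3$, the condition $T+N_2\geq cn$ forces $\zeta\geq2c$, and hence $H=\Theta(n)$.
\end{proof}

\end{document}
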